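\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\N{\mathbb{N}}
\newcommand\Em{E_{\mathrm{min}}}
\newcommand\Sm{S_{\mathrm{min}}}

\begin{document}

\title[Kernels of minimal-associated reconstruction operators]
{A characterization of the kernels of minimal-associated
reconstruction operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Zheng proved that the kernel of the minimal-associated
reconstruction operator of a Schauder frame is finite dimensional if
the frame is a near-Schauder basis, and contains $c_0$ otherwise. We
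determine all such kernels: up to isomorphism, they are exactly the
subspaces of $c_0$ with the bounded approximation property. If a
separable space $X$ contains $c_0$, the kernels of its Schauder frames
are exactly the subspaces $Y$ of $c_0$ for which $X\oplus Y$ has a
basis. Every Schauder frame of an infinite dimensional space can be
enlarged so that its kernel is Johnson's space $C_\infty$. For a
reflexive space with a Schauder frame, all kernels are complemented in
$C_\infty$ if and only if all subspaces have the approximation
property. We also characterize near-Schauder bases among arbitrary
complete sequences, and apply the results to Hilbert frames.
\end{abstract}

\maketitle

\section{Introduction}

Frames in Hilbert spaces are used throughout harmonic analysis,
sampling theory and operator theory because they give stable
expansions without requiring unique coefficients (see \cite{Ch}). The
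failure of uniqueness is recorded by the null series of a frame
$(x_i)$, that is, by the scalar sequences $(a_i)$ with
$\sum a_ix_i=0$. Holub \cite{Ho} showed that a Hilbert frame consists
of a Riesz basis and finitely many further vectors exactly when every
convergent series $\sum a_ix_i$ has square summable coefficients.
Casazza and Christensen \cite{CC} related frames containing a Riesz
basis to Banach spaces not containing $c_0$.

In a Banach space $X$ the corresponding expansions
\[x=\sum f_i(x)x_i,\qquad x\in X,\]
are provided by Schauder frames \cite{CDOSZ,CHL}. By work of
Pe{\l}czy\'nski \cite{Pe} and of Johnson, Rosenthal and Zippin
\cite{JRZ}, a separable space has such a frame precisely when it has
the bounded approximation property. The coefficient sequences of all
convergent series $\sum a_ix_i$ form the minimal-associated sequence
space $\Em$, and the null series form the kernel of the reconstruction
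operator $\Sm:\Em\to X$. Liu and Zheng \cite[Theorem 4.1]{LZ} proved
that this kernel contains no copy of $c_0$ if and only if it is finite
dimensional, and that this happens if and only if the frame is a
near-Schauder basis. Later Beanland and Freeman \cite[Section 3]{BF}
constructed shrinking associated spaces for shrinking frames, and showed
that the corresponding kernels are $c_0$-saturated: each of their
infinite dimensional closed subspaces contains $c_0$.

These theorems find copies of $c_0$ inside the kernel, and leave open
which Banach spaces the kernel can be. We answer this question.
Sections 2 and 3 contain the background. In Section 4 we prove that the
kernels of Schauder frames are exactly the subspaces of $c_0$ with the
bounded approximation property. This contains the dichotomy of Liu and
Zheng, and shows that no further isomorphic restriction on the kernel
holds in general. The embedding into $c_0$ also applies to the kernels
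of Beanland and Freeman.

We then fix the space $X$. If $X$ contains $c_0$, we list all kernels of
its Schauder frames. In any infinite dimensional $X$, each frame can be
enlarged so that its kernel is Johnson's space $C_\infty$. If $X$ is
reflexive, then $C_\infty$ contains complemented copies of all the kernels
if and only if every subspace of $X$ has the approximation property. We
also remove the frame hypothesis from the characterization of
near-Schauder bases. In Section 5 we apply these results to Hilbert
frames.

\section{Preliminaries}

The scalars are real or complex, operators are bounded and linear, and
subspaces are closed. We write $X\approx Y$ for isomorphic spaces,
$[x_i]$ for a closed linear span, and $(e_i)$ for the unit vector basis
of $c_0$. The approximation property and the bounded approximation
property are abbreviated to AP and BAP. An operator is
\emph{approximable} if it is a norm limit of finite rank operators. We
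use the following standard facts.

\begin{enumerate}
\item[(P1)] A separable space has the BAP if and only if it is
isomorphic to a complemented subspace of a space with a basis, if and
only if it has a Schauder frame \cite{Pe,JRZ,CDOSZ}.
\item[(P2)] Every infinite dimensional subspace of $c_0$ contains a copy
of $c_0$. If a separable space $X$ contains a copy of $c_0$, then
$X\approx X\oplus c_0$ by Sobczyk's theorem \cite{AK}.
\item[(P3)] If $Y^*$ has the AP, so does $Y$. Moreover, $Y^*$ has the AP
if and only if every compact operator from $Y$ into a Banach space is
approximable \cite[Section 1.e]{LT}.
\item[(P4)] If $Y^*$ is separable and has the AP, there are finite rank
operators $A_k$ on $Y$ with $\|A_k\|\le1$ such that $A_k\to I$ and
$A_k^*\to I$ strongly. This is Grothendieck's theorem on separable
duals, combined with local reflexivity and passage to convex
combinations \cite[Section 3]{Ca}.
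\item[(P5)] (Local reflexivity.) If $F\subset Y^{**}$ is finite
dimensional and $\phi_1,\dots,\phi_m\in Y^*$, there is $u:F\to Y$ with
$\|u\|\le2$ and $\phi_i(u\xi)=\xi(\phi_i)$ for $\xi\in F$, $i\le m$
\cite{AK,JRZ}.
\end{enumerate}

Fix subspaces $G_k\subset\ell_\infty^{M_k}$ such that every nonzero
finite dimensional space is $2$-isomorphic to $G_k$ for infinitely many
$k$. Johnson's space \cite{Jo} is
\[C_\infty=\Big(\sum G_k\Big)_{c_0}.\]
It is a subspace of $c_0$, it and its dual have the BAP, and it contains
a complemented copy of every $c_0$-sum of finite dimensional spaces.
Pe{\l}czy\'nski's decomposition method gives
$C_\infty\approx c_0(C_\infty)$ and the following fact.

\begin{enumerate}
\item[(P6)] If each of $Y$ and $C_\infty$ is isomorphic to a
complemented subspace of the other, then $Y\approx C_\infty$.
\end{enumerate}

The next two lemmas are known. The first is from \cite{Pe}, and the
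second goes back to Johnson and Zippin \cite{JZ}.

\begin{lemma}\label{lm:auerbach}
Let $F\ne\{0\}$ be finite dimensional. There are unit vectors
$v_1,\dots,v_p\in F$ and functionals $v_1',\dots,v_p'\in F^*$ such that
for $x\in F$,
\[\sum_{j=1}^p v_j'(x)v_j=x\quad\text{and}\quad
\max_{l\le p}\Big\|\sum_{j=1}^l v_j'(x)v_j\Big\|\le2\|x\|.\]
\end{lemma}

\begin{proof}
Let $(b_i,b_i^*)_{i\le d}$ be an Auerbach basis of $F$, and repeat the
list $(b_i,b_i^*/d)_{i\le d}$ $d$ times. Each partial sum has the form
$\frac rd x+\frac1d\sum_{i\le l}b_i^*(x)b_i$ with $r<d$ and $l\le d$.
\end{proof}

We call $v_1,\dots,v_p$ an \emph{Auerbach string} for $F$. For
$F=\{0\}$ the string is empty.

\begin{lemma}\label{lm:JZ}
A Banach space $Y$ is isomorphic to a complemented subspace of
$C_\infty$ if and only if $Y$ embeds into $c_0$ and $Y^*$ has the AP.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency let $Y\subset c_0$, take $(A_k)$
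from (P4), and let $\pi_m$ be the basis projections of $c_0$. As
operators from $Y$ to $c_0$, $\pi_m(I-A_k)\to0$ in norm as
$k\to\infty$, and $(I-\pi_m)A_k\to0$ in norm as $m\to\infty$. After
passing to a subsequence of $(A_k)$, we find $m_1<m_2<\cdots$ with
\[\|(I-\pi_{m_k})A_j\|\le4^{-k}\quad(j\le k),\qquad
\|\pi_{m_k}(I-A_j)\|\le4^{-k}\quad(j>k).\]
Put $A_0=0$, $m_0=m_{-1}=0$, $D_k=A_k-A_{k-1}$ and
$\rho_k=\pi_{m_k}-\pi_{m_{k-2}}$. Then
$\|(I-\rho_k)D_k\|\le34\cdot4^{-k}$. Give $Y_k=D_k(Y)$ the norm
\[|y|_k=\max\{\|y\|,\,2^k\|(I-\rho_k)y\|\}.\]
The map $y\mapsto(D_ky)$ is bounded from $Y$ into $(\sum Y_k)_{c_0}$.
Each coordinate of $c_0$ is retained by at most two of the $\rho_k$, so
for finitely many $y_k\in Y_k$,
\[\Big\|\sum y_k\Big\|\le\Big\|\sum\rho_ky_k\Big\|+\sum2^{-k}|y_k|_k
\le3\max_k|y_k|_k.\]
Thus summation is a bounded left inverse of that map, and $Y$ is
isomorphic to a complemented subspace of $(\sum Y_k)_{c_0}$.
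\end{proof}

\section{Minimal-associated Sequence Spaces and Their Kernels}

We recall the notions of \cite{CDOSZ,CHL,LZ}, in a form that does not
require coefficient functionals. Throughout, $(x_i)_{i\in\N}$ is a
sequence of nonzero vectors in a Banach space $X$.

\begin{definition}
The sequence $(x_i)$ is \emph{complete} if $[x_i]=X$. It is a
\emph{representing system} if every $x\in X$ is the sum of some norm
convergent series $\sum a_ix_i$. If $f_i\in X^*$ and
$x=\sum f_i(x)x_i$ for all $x\in X$, then $(x_i,f_i)$ is a
\emph{Schauder frame}. The sequence $(x_i)$ is a \emph{near-Schauder
basis} if $(x_i)_{i\notin\sigma}$ is a Schauder basis of $X$ for some
finite $\sigma\subset\N$. Its \emph{excess} is then
$\mathrm{exc}(x_i)=\mathrm{card}\,\sigma$.
\end{definition}

\begin{definition}
The \emph{minimal-associated sequence space} $\Em$ consists of the
scalar sequences $a=(a_i)$ for which $\sum a_ix_i$ converges, with the
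norm
\[\|a\|=\sup_{m\le n}\Big\|\sum_{i=m}^na_ix_i\Big\|.\]
The \emph{minimal-associated reconstruction operator} is
$\Sm a=\sum a_ix_i$. We write $N=\ker\Sm$ and call $N$ the
\emph{kernel} of $(x_i)$, or of the frame $(x_i,f_i)$.
\end{definition}

The unit vectors $(\hat e_i)$ form a bimonotone basis of the Banach
space $\Em$, so this agrees with the definition by completion in
\cite{LZ}. Let $P_n$ be the basis projections, and put
$U_na=\sum_{i\le n}a_ix_i$, with $U_0=0$. Then
\begin{equation}\label{eq:basic}
|a_i|\,\|x_i\|\le\|a\|\quad\text{and}\quad
\sup_n\|U_na\|\le\|a\|\le2\sup_n\|U_na\|.
\end{equation}
The isomorphism class of $N$ is unchanged if we multiply the $x_i$ by
nonzero scalars or apply an isomorphism to $X$.

For a Schauder frame, the analysis operator $T:X\to\Em$,
$Tx=(f_i(x))$, is bounded and $\Sm T=I$. Hence $Q=I-T\Sm$ is a
projection onto $N$, and
\begin{equation}\label{eq:split}
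\Em\approx X\oplus N.
\end{equation}

\begin{remark}
We allow $f_i=0$, whereas \cite{LZ} does not. This makes no difference,
because $N$ depends only on the vectors, and the functionals can always
be made nonzero. Indeed, if $f_j=0$, the $j$-th coordinate of
$Q\hat e_j\in N$ is $1$. By Baire's theorem there is $u\in N$ with
$u_j\ne0$ for all such $j$. Choose $g\in X^*$ outside the countable set
$\{-f_i/u_i:u_i\ne0\}$. Then $(x_i,f_i+u_ig)$ is a Schauder frame with
nonzero functionals.
\end{remark}

\section{Main Results}

Our main theorem identifies the kernels of Schauder frames.

\begin{theorem}\label{th:main}
For a Banach space $Y$ the following conditions are equivalent:
\begin{enumerate}
\item[a)] $Y$ is isomorphic to the kernel of a Schauder frame of some
Banach space;
\item[b)] $Y$ is isomorphic to the kernel of a Schauder frame of
$C_\infty$;
\item[c)] $Y$ embeds into $c_0$ and has the BAP.
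\end{enumerate}
Furthermore, let $X$ be a separable Banach space containing a copy of
$c_0$. Then $Y$ is isomorphic to the kernel of a Schauder frame of $X$
if and only if $Y$ embeds into $c_0$ and $X\oplus Y$ has a Schauder
basis.
\end{theorem}

The second theorem covers spaces which need not contain $c_0$.

\begin{theorem}\label{th:fixed}
Let $X$ be an infinite dimensional Banach space with a Schauder frame
$(x_i,f_i)$.
\begin{enumerate}
\item[a)] There is a Schauder frame of $X$ whose vectors contain $(x_i)$
as a subsequence and whose kernel is isomorphic to $C_\infty$.
\item[b)] Suppose that $X$ is reflexive. Then the kernel of every
Schauder frame of $X$ is isomorphic to a complemented subspace of
$C_\infty$ if and only if every subspace of $X$ has the AP.
\end{enumerate}
\end{theorem}

The third shows what remains true without a frame.

\begin{theorem}\label{th:near}
Let $(x_i)$ be a complete sequence in a Banach space $X$. Then its
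kernel embeds into $c_0$, and the following conditions are equivalent:
\begin{enumerate}
\item[a)] $\Sm$ is not compact on any subspace of $\Em$ isomorphic to
$c_0$;
\item[b)] $\Sm$ is surjective and has a finite dimensional kernel;
\item[c)] $(x_i)$ is a near-Schauder basis of $X$.
\end{enumerate}
In this case $\mathrm{exc}(x_i)=\dim N$. Furthermore, every subspace of
$c_0$ is isomorphic to the kernel of a representing system.
\end{theorem}

For Schauder frames, the next corollary gives back Theorem 4.1 and
Corollary 4.2 of \cite{LZ}.

\begin{corollary}\label{cor:near}
\begin{enumerate}
\item[a)] A representing system is a near-Schauder basis if and only if
its kernel contains no copy of $c_0$.
\item[b)] Let $(x_i)$ be complete in $X$. Then $\Em$ contains no copy of
$c_0$ if and only if $X$ contains no copy of $c_0$ and $(x_i)$ is a
near-Schauder basis.
\end{enumerate}
\end{corollary}

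\begin{remark}
Embedding into $c_0$ is strictly stronger than being $c_0$-saturated.
For example, $C(\omega^\omega)$ is $c_0$-saturated and has a basis, but
it does not embed into $c_0$ and so is never a kernel. Also, by
\eqref{eq:split}, Theorem \ref{th:fixed}\,a) implies that
$X\oplus C_\infty$ has a basis. That consequence is a theorem of Lusky
\cite{Lu}. The additional point here is that $C_\infty$ is the space of
all null series of an enlargement of a prescribed frame.
\end{remark}

The proofs rest on several propositions. We begin with the embedding,
which we state for a larger family of norms. The space $\Em$ is the
case where every $p_m$ is the norm of $X$.

\begin{proposition}\label{pp:embed}
Let $p_1\le p_2\le\cdots$ be equivalent norms on $X$, and let $E$ be the
completion of the finitely supported sequences under
\[\|a\|_E=\max_{m\le n}p_m\Big(\sum_{i=m}^na_ix_i\Big).\]
Let $S:E\to X$ be given by $Sa=\sum a_ix_i$. Then for every
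$\epsilon>0$, $\ker S$ is $(2+\epsilon)$-isomorphic to a subspace of
$c_0$.
\end{proposition}

\begin{proof}
Since the $p_m$ increase, the unit vectors form a bimonotone basis of
$E$. Let $F_n=[x_i]_{i\le n}$, with the norm $p_{n+1}$. If
$a\in\ker S$, then $U_na=-\sum_{i>n}a_ix_i$, and therefore
\[p_{n+1}(U_na)\le\|(I-P_n)a\|_E.\]
The right side is at most $\|a\|_E$ and tends to $0$. Hence
\[\Phi:\ker S\to\Big(\sum F_n\Big)_{c_0},\qquad
\Phi a=(U_na)_{n\ge1},\]
is a contraction. On the other hand, for $m\le n$,
\[p_m\Big(\sum_{i=m}^na_ix_i\Big)\le p_{n+1}(U_na)+p_m(U_{m-1}a)
\le2\|\Phi a\|.\]
So $\|\Phi a\|\le\|a\|_E\le2\|\Phi a\|$. Finally, for $\delta>0$ each
$F_n$ is $(1+\delta)$-isomorphic to a subspace of some $\ell_\infty^M$,
so $(\sum F_n)_{c_0}$ is $(1+\delta)$-isomorphic to a subspace of $c_0$.
\end{proof}

\begin{remark}
The shrinking associated spaces $Z_{(N_k)}$ of \cite{BF} are the spaces
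$E$ obtained from
\[p_m(x)=\|x\|\vee\max\Big\{2^k\Big\|\sum_{i=r}^sf_i(x)x_i\Big\|:
r\le s\le k,\ N_k\le m\Big\},\]
where $(N_k)$ is a suitable increasing sequence of integers. Thus
$Z_{(N_k)}/T(X)\approx\ker S$, shown in \cite{BF} to be
$c_0$-saturated, in fact embeds into $c_0$.
\end{remark}

We return to $\Em$. Let $\phi_i\in N^*$ be the coordinate functionals,
$\phi_i(a)=a_i$.

\begin{lemma}\label{lm:dual}
\begin{enumerate}
\item[a)] Suppose there is a constant $C$ such that for all $m\in\N$ and
$\epsilon>0$ some finite rank operator $B$ on $N$ satisfies $\|B\|\le C$
and $\|B^*\phi_i-\phi_i\|\le\epsilon$ for $i\le m$. Then $N$ is
isomorphic to a complemented subspace of $C_\infty$.
\item[b)] Let $(x_i,f_i)$ be a Schauder frame. Let $W$ be the set of
$x\in X$ for which some $\xi\in N^{**}$ satisfies $\xi(\phi_i)=f_i(x)$
for all $i$. Then $W$ is a closed subspace, $\xi$ is unique, and
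$\tau x=\xi$ defines an operator $\tau:W\to N^{**}$ with
$\|\tau\|\le2\|T\|$. If a bounded sequence in $N$ converges
coordinatewise to $(f_i(x))$, then $x\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\Phi$ as above, $\Phi^*$ maps $(\sum F_n^*)_{\ell_1}$ onto $N^*$,
and it sends $g\in F_n^*$ to $\sum_{i\le n}g(x_i)\phi_i$. So the
$\phi_i$ span a dense subspace of $N^*$. In a) it follows that $N^*$ has
the BAP, and Lemma \ref{lm:JZ} applies.

Density also gives the uniqueness in b). The $n$-th coordinate of
$\Phi^{**}\xi$ is $\sum_{i\le n}\xi(\phi_i)x_i$. Hence, for $x\in W$,
\[\|\tau x\|\le2\|\Phi^{**}\tau x\|=2\sup_n\|U_nTx\|\le2\|T\|\,\|x\|.\]
If a sequence in $W$ converges to $x$, its image under $\tau$ therefore
converges, and the limit shows that $x\in W$. For the last assertion,
take a weak$^*$ cluster point in $N^{**}$.
\end{proof}

The following construction produces a prescribed kernel. Any subspace
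of a space with a basis is the kernel of a quotient map, but the
minimal-associated space of the image of the basis is usually larger
than the original space. Passing to the graph of an embedding into
$c_0$ prevents this.

\begin{proposition}\label{pp:graph}
Let $Z$ have a basis, and let $Y$ be a subspace of $Z$ which embeds into
$c_0$. Then some representing system $(x_i)$ has kernel isomorphic to
$Y$. If $Z=X\oplus Y$, then $(x_i)$ can be taken to be the vectors of a
Schauder frame of $X\oplus c_0$.
\end{proposition}

\begin{proof}
Choose $J:Y\to c_0$ and $C\ge1$ with $\|Jy\|\le\|y\|\le C\|Jy\|$. Put
\[E=Z\oplus_\infty c_0,\qquad\Gamma=\{(y,Jy):y\in Y\},\]
and let $q:E\to E/\Gamma$ be the quotient map. If $(z_j)$ is a basis of
$Z$, then $u_{2j-1}=(z_j,0)$ and $u_{2j}=(0,e_j)$ define a basis of $E$.
Let $K$ bound the norms of its interval projections, and put
$x_i=qu_i$. Since $\|J\|\le1$,
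\begin{equation}\label{eq:half}
\|x_{2j}\|=\inf_{y\in Y}\max\{\|y\|,\|e_j-Jy\|\}\ge\tfrac12.
\end{equation}
For $u=\sum a_iu_i\in E$ define the seminorm
$|u|=\sup_{m\le n}\|\sum_{i=m}^na_ix_i\|$. Then
$\|qu\|\le|u|\le K\|u\|$. If $\gamma=(y,Jy)=\sum a_iu_i\in\Gamma$, then
by \eqref{eq:half},
\[\|\gamma\|=\|y\|\le C\|Jy\|=C\sup_j|a_{2j}|\le2C|\gamma|.\]
For arbitrary $u\in E$ and $\gamma\in\Gamma$ we obtain
\[\|u\|\le\|u-\gamma\|+2C|\gamma|\le(1+2CK)\|u-\gamma\|+2C|u|.\]
Taking the infimum over $\gamma$ gives $\|u\|\le(1+2CK+2C)|u|$.

In particular $\|x_i\|=|u_i|\ne0$, and $(u_i)$ is equivalent to the
basis $(\hat e_i)$ of the minimal-associated space of $(x_i)$. Under the
resulting identification of $E$ with $\Em$, the operator $\Sm$ is $q$.
So $(x_i)$ is a representing system of $E/\Gamma$ with kernel isomorphic
to $\Gamma\approx Y$.

If $Z=X\oplus Y$, then $X\oplus c_0$ is a complement of $\Gamma$ in $E$.
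Hence $E/\Gamma\approx X\oplus c_0$, and $q$ has a bounded right inverse
$T$. With $f_i=u_i^*\circ T$, where $(u_i^*)$ is biorthogonal to
$(u_i)$, we get $x=qTx=\sum f_i(x)x_i$ for all $x\in E/\Gamma$.
\end{proof}

Next we place finite dimensional spaces in the kernel as uniformly
complemented subspaces. We use repetition and averaging, a device
suggested by Pe{\l}czy\'nski's proof of Lemma \ref{lm:auerbach}.

\begin{definition}\label{def:string}
Let $G$ be a subspace of $\ell_\infty^M$. Suppose that $K\in\N$ and
vectors $w_j,h_{r,j}\in X$ ($r\le K$, $j\le M$) satisfy:
\begin{enumerate}
\item[i)] $\sum\|w_j\|\le\frac12$, and $\sum b_jw_j=0$ if and only if
$b\in G$;
\item[ii)] for some projection $\Pi$ of $\ell_\infty^M$ onto $G$,
\[\|b-\Pi b\|_\infty\le K\Big\|\sum b_jw_j\Big\|
\quad\text{for all }b\in\ell_\infty^M;\]
\item[iii)] $\|h_{r,j}\|=1$, and some operator $V$ on $X$ with
$\|V\|\le2$ satisfies $Vw_j=w_j$ and $Vh_{r,j}=0$ for all $r,j$.
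\end{enumerate}
List the pairs $h_{r,j}+w_j,\ h_{r,j}$ in the lexicographic order of
$(r,j)$. We call this list of $2KM$ vectors a \emph{$G$-string}.
\end{definition}

Every infinite dimensional $X$ contains a $G$-string. Take $h\in X$ and
$h^*\in X^*$ with $\|h\|=\|h^*\|=h^*(h)=1$, and put $h_{r,j}=h$ and
$Vx=x-h^*(x)h$. Let the $w_j$ be the images of the unit vectors under a
linear map $\ell_\infty^M\to\ker h^*$ with kernel $G$ and small norm.
The two seminorms in ii) have the same kernel, so ii) holds for large
$K$.

\begin{proposition}\label{pp:strings}
Suppose that $I_1<I_2<\cdots$ are intervals of $\N$ and that
$(x_i)_{i\in I_k}$ is a $G_k$-string for each $k$. Then the kernel of
$(x_i)$ contains a complemented copy of $C_\infty$.
\end{proposition}

\begin{proof}
Fix $k$, and use the notation of Definition \ref{def:string} for the
$k$-th string. For $g\in G_k$ let $J_kg$ be the sequence supported on
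$I_k$ with coefficient $g_j$ at each $h_{r,j}+w_j$ and $-g_j$ at each
$h_{r,j}$. For fixed $r$ these terms add up to $\sum g_jw_j=0$. So every
nonzero partial sum has the form $\sum_{l\le j}g_lw_l$ or
$\sum_{l\le j}g_lw_l+g_jh_{r,j}$. Thus
\begin{equation}\label{eq:J}
\|U_nJ_kg\|\le\tfrac32\|g\|\quad(n\in I_k),\qquad
U_nJ_kg=0\quad(n\notin I_k).
\end{equation}

For $a\in\Em$ let $a^{(k)}$ be its restriction to $I_k$, and let
$b_{r,j}$ be its coefficient at $h_{r,j}+w_j$. Define
$b\in\ell_\infty^M$ by $b_j=\frac1K\sum_rb_{r,j}$. Since
$\|h_{r,j}+w_j\|\ge\frac12$, \eqref{eq:basic} gives
$\|b\|_\infty\le2\|a^{(k)}\|$. By iii),
\[K\sum_jb_jw_j=V\Big(\sum_{i\in I_k}a_ix_i\Big),\]
and so $\|b-\Pi b\|_\infty\le2\|a^{(k)}\|$ by ii). Hence $R_ka=\Pi b$
defines an operator $R_k:\Em\to G_k$ with
\begin{equation}\label{eq:R}
\|R_ka\|\le4\|a^{(k)}\|,\qquad R_kJ_k=I.
\end{equation}

By \eqref{eq:J} and \eqref{eq:basic}, $(g^k)\mapsto\sum J_kg^k$ is an
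operator from $C_\infty$ into $N$ of norm at most $3$. We have
$\|a^{(k)}\|\le\|a\|$ and $\|a^{(k)}\|\to0$, so by \eqref{eq:R} the map
$a\mapsto(R_ka)$ is a bounded left inverse of it.
\end{proof}

The last two propositions concern reflexive spaces. They link the AP of
$N^*$ to the subspace $W$ of Lemma \ref{lm:dual}.

\begin{proposition}\label{pp:positive}
Let $(x_i,f_i)$ be a Schauder frame of a reflexive space $X$. If $W$ has
the AP, then $N$ is isomorphic to a complemented subspace of $C_\infty$.
\end{proposition}

\begin{proof}
We first observe the following.
\begin{enumerate}
\item[$(*)$] If $a^k\in N$, $\|a^k\|\le1$, $n_k\to\infty$ and
$U_{n_k}a^k\to x$ weakly, then $x\in W$ and $\|x\|\le1$.
\end{enumerate}
Indeed, the vectors
\[Q(I-P_{n_k})a^k=(I-P_{n_k})a^k+TU_{n_k}a^k\]
form a bounded sequence in $N$ which converges coordinatewise to
$(f_i(x))$.

Fix $m\in\N$ and $\epsilon>0$. Since $W$ is separable and reflexive,
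$W^*$ has the AP by (P3). By (P4) there is a finite rank operator $A$ on
$W$ with $\|A\|\le1$ and
\[|f_i(w-Aw)|\le\epsilon\|w\|\qquad(w\in W,\ i\le m).\]
Applying (P5) to $\tau(A(W))$, we get $\Lambda:A(W)\to N$ with
\[\|\Lambda\|\le4\|T\|,\qquad\phi_i(\Lambda w)=f_i(w)
\quad(w\in A(W),\ i\le m).\]
By the Hahn--Banach theorem, $A$ extends to an operator
$\tilde A:X\to A(W)$. We need no bound on its norm, because for all
large $n$,
\begin{equation}\label{eq:large}
\|\tilde AU_n|_N\|\le2,\qquad
\|f_i\circ(I-\tilde A)U_n|_N\|\le2\epsilon\quad(i\le m).
\end{equation}
Otherwise one of these finitely many inequalities is violated by unit
vectors $a^k\in N$ along some $n_k\to\infty$. By reflexivity we may
assume that $U_{n_k}a^k\to x$ weakly. By $(*)$, $x\in W$ and
$\|x\|\le1$. As $\tilde A$ has finite rank, $\tilde AU_{n_k}a^k\to Ax$
in norm. But $\|Ax\|\le1$ and $|f_i(x-Ax)|\le\epsilon$ for $i\le m$, a
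contradiction.

Take $n\ge m$ satisfying \eqref{eq:large}, and define a finite rank
operator on $N$ by
\[Ba=QP_na+\Lambda\tilde AU_na=P_na-TU_na+\Lambda\tilde AU_na.\]
Then $\|B\|\le\|Q\|+8\|T\|$. For $i\le m$ we have
$\phi_i(a-Ba)=f_i((I-\tilde A)U_na)$, so
$\|B^*\phi_i-\phi_i\|\le2\epsilon$. Lemma \ref{lm:dual}\,a) finishes the
proof.
\end{proof}

\begin{proposition}\label{pp:negative}
Let $X$ be a separable reflexive space with the AP, and suppose that a
subspace $W_0\subset X$ fails the AP. Then $X$ has a Schauder frame for
which $N^*$ fails the AP.
\end{proposition}

\begin{proof}
By (P3) there is a compact operator $\kappa_0:W_0\to Z$ which is not
approximable. We may take $Z$ to be the closure of its range, and hence
a subspace of $\ell_\infty$. The coordinates of $\kappa_0$ form a
relatively compact subset of $W_0^*$. Compact sets lift to compact sets
under quotient maps, so these coordinates have extensions $g_j\in X^*$
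forming a relatively compact set. Define $\Theta:X\to\ell_\infty$ by
$\Theta x=(g_j(x))$. Then $\Theta|_{W_0}=\kappa_0$. Choose finite
dimensional subspaces $L_1\subset L_2\subset\cdots$ of $X^*$ with
$\mathrm{dist}(g_j,L_k)\le2^{-k}$ for all $j,k$.

There are finite rank operators $A_k$ on $X$ such that $A_k\to I$
strongly and $A_k^*$ fixes $L_{k+1}$ pointwise. To see this, take
$(A_n')$ from (P4), and a finite rank operator $\rho_k$ on $X$ whose
adjoint fixes $L_{k+1}$ pointwise. Since $\|\rho_k(I-A_n')\|\to0$ as
$n\to\infty$, we can put $A_k=A_{n_k}'+\rho_k(I-A_{n_k}')$ with $n_k$
increasing fast enough. Let $A_0=0$ and $D_k=A_k-A_{k-1}$. For $k\ge2$
the space $L_k$ annihilates $D_k(X)$, so
\begin{equation}\label{eq:small}
\|\Theta x\|\le2^{-k}\|x\|\qquad(x\in D_k(X),\ k\ge2).
\end{equation}

Let $(w_k)$ be a dense sequence in the unit sphere of $W_0$ in which
every term occurs infinitely often. For $k=1,2,\dots$ list an Auerbach
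string $(v_j)$ for $D_k(X)$, with functionals $v_j'\circ D_k$, and then
the vector $w_k$, with functional $0$. Call the resulting sequence
$(x_i,f_i)$. Let $I_k$ be the set of positions of the $k$-th string, and
$t_k$ the position of $w_k$. A partial sum of $\sum f_i(x)x_i$ ending in
$I_k\cup\{t_k\}$ is within $2\|D_kx\|$ of $A_{k-1}x$. So $(x_i,f_i)$ is
a Schauder frame.

Define $\kappa:N\to\ell_\infty$ by
\begin{equation}\label{eq:kappa}
\kappa a=\sum_{k=1}^\infty\Theta\Big(\sum_{i\in I_k}a_ix_i\Big).
\end{equation}
By \eqref{eq:small}, this is a series of finite rank operators
converging in operator norm, so $\kappa$ is compact. Applying $\Theta$
to $\sum a_ix_i=0$ gives
\[\kappa a=-\lim_n\sum_{k\le n}a_{t_k}\kappa_0w_k\in Z.\]
We may therefore regard $\kappa$ as a compact operator from $N$ to $Z$.

Let $w$ be a term of $(w_k)$. As $k$ runs over the indices with $w_k=w$,
the vectors $Tw-\hat e_{t_k}$ form a bounded sequence in $N$ converging
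coordinatewise to $(f_i(w))$. Thus $w\in W$, and since $W$ is closed,
$W_0\subset W$. Taking second adjoints in \eqref{eq:kappa}, we get for
$w\in W_0$,
\[\kappa^{**}\tau w=\sum_k\Theta\Big(\sum_{i\in I_k}f_i(w)x_i\Big)
=\sum_k\Theta D_kw=\kappa_0w.\]
If $N^*$ had the AP, then $\kappa:N\to Z$ would be approximable by (P3).
So would $\kappa^{**}:N^{**}\to Z$, and hence $\kappa_0$, which is a
contradiction.
\end{proof}

We can now prove the theorems, starting with the second.

\begin{proof}[Proof of Theorem \ref{th:fixed}]
a) For $k=1,2,\dots$ list the vector $x_k$, then a $G_k$-string, and
then an Auerbach string for the span $X_k$ of all vectors listed so far.
Give $x_k$ the functional $f_k$, and every inserted vector the
functional $0$. This is a Schauder frame of $X$. Let $\Em$, $N$, $P_n$
and $U_n$ refer to this new frame. By Proposition \ref{pp:strings}, $N$
contains a complemented copy of $C_\infty$.

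Let $n_k$ be the last position before the $k$-th Auerbach string
$(v_j)$. For $x\in X_k$ let $\Lambda_kx\in\Em$ have the coefficient
$v_j'(x)$ at the position of $v_j$, and $0$ elsewhere. Then
$\Sm\Lambda_kx=x$, and $\|\Lambda_k\|\le4$ by Lemma \ref{lm:auerbach}
and \eqref{eq:basic}. Hence
\[B_ka=P_{n_k}a-\Lambda_kU_{n_k}a\]
defines a finite rank operator on $N$ with $\|B_k\|\le5$ and
$B_k^*\phi_i=\phi_i$ for $i\le n_k$. By Lemma \ref{lm:dual}\,a), $N$ is
isomorphic to a complemented subspace of $C_\infty$. So
$N\approx C_\infty$ by (P6).

b) Sufficiency is Proposition \ref{pp:positive}. Necessity follows from
Proposition \ref{pp:negative} and Lemma \ref{lm:JZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that $Y$ is isomorphic to the kernel of a Schauder frame of a
space $X$. Then $Y$ embeds into $c_0$ by Proposition \ref{pp:embed}, and
$X\oplus Y$ has a basis by \eqref{eq:split}. In particular $Y$ has the
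BAP. This proves a)$\Rightarrow$c) and the necessity in the last
statement.

Conversely, suppose that $X$ contains a copy of $c_0$, that $Y$ embeds
into $c_0$, and that $X\oplus Y$ has a basis. Proposition \ref{pp:graph}
gives a Schauder frame of $X\oplus c_0$ with kernel isomorphic to $Y$,
and $X\oplus c_0\approx X$ by (P2). This proves the last statement.

Assume c). By (P1), $Y\oplus C_\infty$ has a Schauder frame. By Theorem
\ref{th:fixed}\,a) and \eqref{eq:split}, the space
$Y\oplus C_\infty\oplus C_\infty\approx C_\infty\oplus Y$ has a basis.
The last statement with $X=C_\infty$ now gives b). Finally,
b)$\Rightarrow$a) is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:near}]
The embedding is Proposition \ref{pp:embed}, and the final assertion is
Proposition \ref{pp:graph} with $Z=c_0$.

c)$\Rightarrow$b). If $(x_i)_{i\notin\sigma}$ is a basis of $X$, then
$\Sm$ maps $[\hat e_i]_{i\notin\sigma}$ bijectively onto $X$. So $\Sm$
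is surjective and $\dim N=\mathrm{card}\,\sigma$.

b)$\Rightarrow$a). The operator $\Sm$ is an isomorphism on a subspace of
finite codimension, so it is not compact on any infinite dimensional
subspace.

a)$\Rightarrow$c). We use a gliding hump argument, as in
\cite[Proposition 4.5]{LZ} and \cite[Section 3]{BF}. Suppose that $\Sm$
is not bounded below on any tail $[\hat e_i]_{i>n}$. Then there is a
normalized block sequence $(u_k)$ of $(\hat e_i)$ with
$\|\Sm u_k\|\le2^{-k}$. An interval cuts at most two blocks, so
\[\max|c_k|\le\Big\|\sum c_ku_k\Big\|\le3\max|c_k|\]
for finitely supported $(c_k)$. Thus $[u_k]\approx c_0$ and $\Sm$ is
compact on $[u_k]$, contrary to a). Hence $\Sm$ is bounded below on some
tail, and $(x_i)_{i>n}$ is a basic sequence. By completeness, the
classes of $x_1,\dots,x_n$ span $X/[x_i]_{i>n}$. Keeping a subset of
these vectors whose classes form a basis of the quotient, we obtain c).
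\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:near}]
For a), $\Sm$ is surjective, and by (P2) the kernel is finite
dimensional exactly when it contains no copy of $c_0$. For b), if $\Em$
contains no copy of $c_0$, then condition a) of Theorem \ref{th:near}
holds vacuously. For a near-Schauder basis, $\Em$ is isomorphic to the
sum of $X$ and a finite dimensional space, so it contains $c_0$ if and
only if $X$ does.
\end{proof}

\begin{example}\label{ex:spaces}
i) By Theorem \ref{th:main} and (P2), the infinite dimensional kernels
of Schauder frames of $c_0$ are exactly the infinite dimensional
subspaces of $c_0$ which have a basis.

ii) Let $1<p<\infty$. For $p\ne2$ the space $\ell_p$ has a subspace
failing the AP (see \cite[Section 2.d]{LT} and \cite{Sz}). So all
kernels of Schauder frames of $\ell_p$ are isomorphic to complemented
subspaces of $C_\infty$ if and only if $p=2$.

iii) The assumption that $X$ contains $c_0$ cannot be dropped from
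Theorem \ref{th:main}. Let $N$ be the kernel given by Proposition
\ref{pp:negative} for $\ell_4$, and put $Y=N\oplus C_\infty$. Then $Y$
embeds into $c_0$, and it has a basis by Theorem \ref{th:fixed}\,a)
applied to $N$. So $\ell_2\oplus Y$ has a basis. But $Y^*$ fails the AP,
so by ii) $Y$ is not the kernel of a Schauder frame of $\ell_2$.
Subspaces of $c_0$ with a basis whose duals fail the AP were first found
by Johnson and Schechtman (see \cite{JO}).
\end{example}

\section{Applications to Hilbert Frames}

Let $H$ be a separable infinite dimensional Hilbert space.

\begin{definition}\cite{Ch}
A sequence $(x_i)$ in $H$ is a \emph{Hilbert frame} if there are
$0<A\le B$ with
\[A\|x\|^2\le\sum|\langle x,x_i\rangle|^2\le B\|x\|^2\qquad(x\in H).\]
\end{definition}

Together with its canonical dual, a Hilbert frame is a Schauder frame.
Its square summable null series form a Hilbert space. The space $N$ of
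all its null series can be much more complicated, and we can say exactly
which complemented subspaces it may have.

\begin{corollary}
\begin{enumerate}
\item[(i)] The kernel of every Hilbert frame of $H$ is isomorphic to a
complemented subspace of $C_\infty$.
\item[(ii)] Some Hilbert frame of $H$ consisting of unit vectors has
kernel isomorphic to $C_\infty$.
\item[(iii)] A Banach space $Y$ is isomorphic to a complemented subspace
of the kernel of a Hilbert frame if and only if $Y$ embeds into $c_0$
and $Y^*$ has the AP.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{th:fixed}\,b), and (iii) follows from
(i), (ii) and Lemma \ref{lm:JZ}.

For (ii), write $H$ as an orthogonal sum $H_0\oplus H_1$ of infinite
dimensional subspaces, and let $V$ be the orthogonal projection onto
$H_0$. For each $k$ choose $w_1^0,\dots,w_{M_k}^0\in H_0$ and $K_0$
satisfying i) and ii) of Definition \ref{def:string} for $G_k$. For
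$0<\epsilon\le1$ these conditions also hold for $w_j=\epsilon w_j^0$ and
$K=\lceil K_0/\epsilon\rceil$. Choose $\epsilon$ so small that
\begin{equation}\label{eq:HS}
K\sum_j\|w_j\|^2\le2^{-k}.
\end{equation}
Choose the vectors $h_{r,j}$, for all $k$ together, so that they
enumerate an orthonormal basis of $H_1$ without repetition. This gives a
$G_k$-string for each $k$.

Let $(d_k)$ be an orthonormal basis of $H_0$, and let $(x_i)$ consist of
$d_1$, the $G_1$-string, $d_2$, the $G_2$-string, and so on. This
sequence contains an orthonormal basis of $H$, and its other terms are
the vectors $h_{r,j}+w_j$. By \eqref{eq:HS},
\[\|x\|^2\le\sum|\langle x,x_i\rangle|^2\le5\|x\|^2\qquad(x\in H).\]
So $(x_i)$ is a Hilbert frame. Its kernel is isomorphic to $C_\infty$ by
Proposition \ref{pp:strings}, part (i) and (P6). Since
$1\le\|x_i\|\le\frac32$, normalizing the vectors gives a Hilbert frame
with an isomorphic kernel.
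\end{proof}

\begin{remark}
For spaces containing $c_0$, Theorem \ref{th:main} lists the kernels
themselves. For $H$ we have determined only their complemented
subspaces. We do not know whether every complemented subspace of
$C_\infty$ is itself isomorphic to the kernel of a Hilbert frame.
\end{remark}

\end{document}
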